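# Which metric temporal logics are decidable? A trichotomy beyond partial punctuality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all extensions of MITL by bounded one-clock modalities definable in monadic second-order logic, by multi-clock zone modalities, and by untimed modalities. A computable set of integers decides which of three cases holds: satisfiability is decidable on finite and infinite timed words, on finite words only, or on neither. The positive cases follow from an algebraic decidability criterion that applies to any number of clocks. It yields Boolean-closed decidable logics that cannot be reduced to partially punctual MTL or partially adjacent 1-TPTL, even by oversampled projection.

## 1. Introduction

Metric temporal logic (MTL) with punctual future and past operators is undecidable [2]. The main results on recovering decidability are as follows.

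- The non-punctual fragment MITL is decidable [1].
- Future MTL is decidable, but not primitive recursive, on finite words [3]. It is undecidable on infinite words [4].
- Madnani, Krishna and Pandya [5] proved that partially punctual MTL, which allows punctuality in one direction only, is decidable on finite words.
- Counting and automata modalities can be added to MITL [6, 7], and the non-adjacent fragment of one-clock TPTL is decidable [8].
- Partially adjacent 1-TPTL is decidable on finite words [9]. It strictly extends the logic of [5], and its authors describe it as the most expressive known Boolean-closed decidable timed logic.

Each of these decidability results gives a sufficient syntactic condition. The question behind them is which modalities can be added at all, and whether there is a strongest decidable logic (see also [10]). We answer it for a class that contains the bounded modalities of all these logics.

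1. **A classification** (Theorem 1) gives an effective necessary and sufficient condition. In this class there is one greatest decidable logic on infinite words, and there are exactly two maximal ones on finite words.
2. **A multi-clock decidability theorem** (Theorem 2) allows punctual and diagonal constraints, past and future operators, and negation.
3. **Two separations** (Theorem 3) show that the new logics are beyond the projection method of [5], and that the trichotomy fails for unrestricted multi-clock modalities.

We use the idea of stacking unit intervals from [13], and counter encodings in the tradition of [2, 3]. Factorisation forests have been used with the subword order before, for example in [15]. We do not claim to subsume unilateral multi-clock TPTL [11], or fragments that restrict the position and polarity of punctual operators [12].

## 2. Definitions and results

### 2.1 Logics

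A *timed word* is a nonempty set of real time points, called *events*, each labelled by a set of propositions. The set is bounded below and meets every bounded interval in finitely many points. Thus time is strictly monotonic, as in [5], and infinite words are non-Zeno. Formulas are evaluated at events, and a word satisfies a formula if its first event does.

Consider a monadic second-order (MSO) formula $M(t;P_1,\dots,P_n)$ over the order $<$, with *metric atoms* $x-y<c$ and $x-y\le c$ for $c\in\mathbb Z$. Its quantifiers range over the elements and subsets of $\{t\}\cup P_1\cup\dots\cup P_n$. The formula is

- *bounded* if all quantifiers are restricted to $[t-r,t+r]$ for some integer $r$;
- *one-clock* if every metric atom is $x-t<c$ or $x-t\le c$, with $|c|\le r$;
- *untimed* if it has no metric atoms.

A *modality* is such a formula that is bounded or one-clock, and $r$ is its *radius*. A *zone modality* is a bounded modality
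$$\exists y_1\in P_1\cdots\exists y_m\in P_m\;Z(t,y_1,\dots,y_m),$$
where $Z$ is a satisfiable conjunction of metric atoms that bounds every $y_i-t$.

Temporal formulas are built from propositions, $\top$, Boolean connectives and modalities. The formula $M(\varphi_1,\dots,\varphi_n)$ holds at an event $t$ if $M(t;P_1,\dots,P_n)$ holds, where $P_i$ is the set of events satisfying $\varphi_i$. Passing $\top$ as an argument gives a modality access to all events.

The operators $\mathsf U_I$ and $\mathsf S_I$ are expressible by one-clock modalities. We write $\mathrm{MITL}(\mathcal M)$ for the logic with their non-punctual instances and the modalities in $\mathcal M$.

### 2.2 Sharp offsets

*Row $i$* is the interval $[i,i+1)$. Relative to $P_1,\dots,P_n$, the label of a time point is the set of those $P_i$ containing it. The empty label is *blank*. If $t$ is in row 0, its *context* $\kappa$ is the pair of untimed words formed by the rows below $-r$ and the rows above $r$.

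Let $M$ be one-clock. Let $\eta$ map each finite word of nonblank labels to its MSO type, of a fixed positive rank at least the quantifier rank of $M$. This is a morphism onto a computable finite monoid.

For $t$ in row 0, the *site* of row $j$ is
$$\tau_j=(\eta(w),a,\eta(w')),$$
where $a$ is the label of $t+j$, and $w,w'$ are the parts of row $j$ before and after $t+j$. The metric atoms are constant on each of these parts. By the composition theorem for MSO,
$$M(t)=F_\kappa(\tau_{-r},\dots,\tau_r)$$
for a Boolean function $F_\kappa$. If $M$ is bounded, this function is computable and independent of $\kappa$.

Sites form a finite graph. Its vertices are the blank sites. A nonblank site $(s,a,s')$ is an edge from $(s,\emptyset,\eta(a)s')$ to $(s\eta(a),\emptyset,s')$. As $t$ increases, each row's site follows a walk in this graph, and every walk occurs in some row. A *component* is a strongly connected component, regarded as the set of its vertices and internal edges.

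**Definition.** An integer $j\ne0$ is a *sharp offset*

- of a one-clock modality if, for some $\kappa$ and some components $C_{-r},\dots,C_r$, the restriction of $F_\kappa$ to $C_{-r}\times\dots\times C_r$ depends on coordinate $j$;
- of a zone modality if $Z$ implies $y_i-t=j$ for some $i$.

For a modality of both kinds, either definition may be used.

**Theorem 1 (Trichotomy).** *Let $\mathcal M$ be any set of bounded one-clock modalities, zone modalities and untimed modalities. Satisfiability of $\mathrm{MITL}(\mathcal M)$ is classified as follows.*

| Sharp offsets of $\mathcal M$ | Finite words | Infinite words |
|---|---|---|
| none | decidable | decidable |
| some, all of one sign | decidable, not primitive recursive | undecidable |
| both signs | undecidable | undecidable |

*For finite $\mathcal M$, the case can be computed, and the complexity in the first case is elementary. The decidability statements also hold if $\mathcal M$ contains unbounded one-clock modalities.*

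So the modalities without sharp offsets form the greatest decidable logic of this class on infinite words. On finite words, the two maximal logics exclude negative and positive sharp offsets respectively.

Sharpness differs from syntactic punctuality. The modality "the last event in $(t-2,t-1)$ satisfies $p$" has sharp offset $-1$. The zone modality "in $(t-10,t)$, some $p$ is followed exactly one unit later by a $q$" has none. The latter can therefore be negated and nested freely, even on infinite words.

The next lemma recovers the earlier criteria.

**Lemma 1.** *Put a one-clock modality in negation normal form. If its atoms with constant $j\ne0$ are all unnegated, or all negated, then $j$ is not sharp.*

*Proof.* Let $\tau,\tau'$ lie in one component. Some row exhibits the sites $\tau,\tau',\tau$ in this order. Fix $t$, the context and all other rows. Move the events of row $j$ within that row, preserving their order, so that $t+j$ occupies these three positions in turn. Only atoms with constant $j$ change, and they change only from false to true. The three values of $M$ are therefore monotone. The first and last agree, so all three agree. ∎

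Thus untimed and MITL modalities have no sharp offsets. A freeze subformula of 1-TPTL is a one-clock modality applied to its maximal closed proper subformulas. Non-adjacency says that no nonzero constant is both an upper and a lower endpoint in it. Partial adjacency requires this for one sign only. Hence, over strictly monotonic time, Theorem 1 contains the decidability results of [5, 8, 9].

### 2.3 A criterion for any number of clocks

Let $J$ be a finite interval of integers. The *$J$-picture* of a labelled set of time points lists the columns
$$(\text{label of }j+\alpha)_{j\in J},\qquad \alpha\in[0,1),$$
in increasing order of $\alpha$, omitting entirely blank columns. It is a finite word. The *restriction* $x_{\ge j}$ of a picture $x$ blanks the rows below $j$ and omits the resulting blank columns. Other restrictions are defined similarly, and all are morphisms.

Add marks $+$ and $-$ to the labels. Let $G_{M,\kappa}$ be the set of $[-r,r]$-pictures in which, in context $\kappa$, $M$ is true at every $+$ in row 0 and false at every $-$ in row 0. Metric atoms depend only on row numbers and the order of fractional parts. By Büchi's theorem, the languages $G_{M,\kappa}$ are effectively regular, there are finitely many of them, and the contexts giving each one are MSO-definable.

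For a regular language $L$, write $x\sqsubseteq y$ if $uxv\in L$ implies $uyv\in L$ for all $u,v$. This preorder is compatible with concatenation, and its equivalence $\equiv$ is syntactic equivalence. Throughout, $\omega$ is a sufficiently divisible positive integer, so that every $z^\omega$ is idempotent in the finite monoids under discussion.

Let $d(x)$ be a concatenation of morphic images of $x$. We say that $L$ *tolerates* $d$ if
$$x\sqsubseteq\bigl(x\,d(x)\,x\bigr)^\omega\qquad\text{whenever }x=z^\omega. \tag{1}$$
This does not depend on the choice of $\omega$. It is decidable, because the tuple of syntactic classes of $z$ and its images ranges over a computable finite monoid.

A language of pictures is

- *forward* if it tolerates $x\mapsto x_{\ge j}$ for all $j$;
- *backward* if it tolerates $x\mapsto x_{\le j}$ for all $j$;
- *loose* if it tolerates $x\mapsto x_{<j}\,x_{>j}$ for all $j$.

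A modality has one of these properties if all its languages $G_{M,\kappa}$ do.

**Theorem 2.** *The logic of all forward modalities has decidable satisfiability on finite words, and so does the logic of all backward modalities. The logic of all loose modalities has decidable satisfiability on finite and on infinite words.*

An *oversampled projection* [5] erases auxiliary propositions and deletes the events that carry only auxiliary propositions. The first and last events must be retained.

**Theorem 3.**

*(a) Some modality is forward, backward and loose, yet defines a finite-word language with the following property. It is not the oversampled projection of the language of any formula built from one-clock and zone modalities whose sharp offsets all have the same sign.*

*(b) There are bounded first-order modalities $A,B$ such that $\mathrm{MITL}(A)$ and $\mathrm{MITL}(B)$ are decidable on finite and infinite words, while $\mathrm{MITL}(A,B)$ is undecidable on both.*

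## 3. From formulas to windows

Fix a formula $\varphi$. Let $r$ be the largest radius in it, and put $k=2r+1$. A *window* is the picture of $k$ consecutive rows.

Annotate each event with the subformulas true there, including $\top$. For each modal subformula, also record the name of the language $G_{M,\kappa}$ determined by the context of the event's row. An annotated word in $[0,\infty)$ is a *solution* if it meets two conditions.

1. Its untimed row word $w_0\#w_1\#\cdots$ is accepted by a Büchi automaton $\mathcal A$. The automaton checks the Boolean connectives, the recorded names, and $\varphi$ at the first event. It also checks that the number of events is finite or infinite, as required.
2. Every window lies in a regular language $L$, defined as follows. For each modal subformula $\theta$ and each name $G$, keep the argument labels and the rows within the radius of $\theta$. Mark the middle-row events named $G$ with $+$ or $-$, according to whether they claim $\theta$. The result must belong to $G$.

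By induction on subformulas, solutions are exactly the correctly annotated models.

Let $L_J$ consist of the $J$-pictures all of whose windows lie in $L$. Tolerance is preserved by intersection. It is also preserved by inverse images under relabelling and row selection, since these commute with restrictions. So if all modalities of $\varphi$ are forward, backward or loose, every $L_J$ has the same property.

We use three elementary facts.

**Profiles.** The *profile* of a word records which pairs of states of $\mathcal A$ it connects, and whether it can do so through an accepting state. Profiles form a finite monoid. Replacing any number of rows by words with the same profiles preserves acceptance.

**Ramsey.** Given a morphism into a finite monoid and $n\ge2$, one can compute a number $C$ with this property. Among any $C+1$ cut points of a word, some $n+1$ delimit $n$ consecutive factors with the same idempotent image.

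**Gluing.** Let $Y$ be a $J$-picture and let $i\le i'$. Suppose $Y_{<i}$ is the picture of $\sigma$ on the rows of $J$ below $i$, and $Y_{\ge i'}$ is the picture of $\sigma'$ on the rows of $J$ from $i'$ on. Then some word has $J$-picture $Y$, has the pictures of $\sigma$ on all rows below $i$, and has those of $\sigma'$ on all rows from $i'$ on.

To construct it, give the columns of $Y$ increasing positions in $(0,1)$. This prescribes new values for finitely many fractional parts of $\sigma$ and of $\sigma'$. Extend each prescription to a strictly increasing map $[0,1)\to(0,1)$, and retime the two parts by these maps.

## 4. Proof of Theorem 2

### 4.1 Loose modalities

We show that a satisfiable formula has a solution with a computably bounded number of events per row.

Fix a row $j$ and let $J=[j-k+1,j+k-1]$. Let $\mu(x)$ record the syntactic classes of $x$, $x_{<j}$ and $x_{>j}$ for $L_J$, together with the profile of row $j$. Let $C$ be the Ramsey bound for $\mu$ and $3\omega$ factors. It is independent of $j$.

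Suppose row $j$ of a solution has more than $C$ events. Its $J$-picture then contains consecutive factors $y_1,\dots,y_{3\omega}$ with the same idempotent image, each with an event in row $j$. Replace each of $y_2,y_5,\dots,y_{3\omega-1}$ by its image under $y\mapsto y_{<j}y_{>j}$.

By (1) with $z=y_1$, the new picture is in $L_J$. Its restrictions to the rows below $j$ and to the rows above $j$ are unchanged. Row $j$ is shorter and has the same profile. Every window containing row $j$ lies within $J$, so gluing gives another solution. Only windows containing row $j$ have changed.

Repeat until row $j$ has at most $C$ events, and do this for $j=0,1,2,\dots$. Each window changes finitely often. In the limit, the windows lie in $L$ and agree on overlaps, and every row has its original profile. Such a sequence of windows is realised by a timed word: place the rows one at a time, using fractional parts in the dense order $(0,1)$.

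It therefore suffices to search for solutions with at most $C$ events per row. This is an emptiness test for a finite Büchi automaton that stores a state of $\mathcal A$ and the current window.

For MITL with a fixed finite set of further modalities, the MSO definitions used above have elementary size and bounded quantifier alternation. Hence $\mathcal A$, $L$, $\mu$ and $C$ have elementary size, and the procedure is elementary.

### 4.2 Higman's lemma with a modular condition

For forward modalities, rows cannot be bounded uniformly, and we use well-quasi-orders (wqos). Inequality (1) permits erasures only in batches of $\omega$, so we need a refinement of Higman's lemma.

An *embedding* of $x_1\cdots x_n$ into $y_1\cdots y_{n'}$ is a strictly increasing map $f$ with $x_i\le y_{f(i)}$. An index $i<n$ is a *gap* if $f(i+1)>f(i)+1$.

**Lemma 2.** *Let $X$ be a wqo and $m\ge1$. There is a wqo on $X^+$ such that, whenever $w$ is below $w'$, some embedding of $w$ into $w'$ preserves the first and last positions and has a number of gaps divisible by $m$.*

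*Proof.* Form $\widehat w$ by replacing each letter $x_p$ with the tuple $(x_p,\dots,x_{\min(p+m,n)})$ and flagging the first position. Compare tuples componentwise when their lengths and flags agree. This alphabet is a wqo. Embeddings between these enriched words preserve first and last positions.

Put $w\preceq w'$ if some embedding of $\widehat w$ into $\widehat w'$ has either no gaps or $m$ consecutive gaps. An embedding without gaps is the identity on positions, and gaps persist under composition. So $\preceq$ is a quasi-order.

Suppose $f$ has gaps at $p,\dots,p+m-1$, and let $0\le b<m$. Redefine $f(p+c)=f(p)+c$ for $1\le c\le b$. The comparison of tuples at $p$ shows that this is still an embedding of $w$ into $w'$. It has the same endpoints and exactly $b$ fewer gaps. A suitable $b$ makes the number of gaps divisible by $m$.

It remains to show that $\preceq$ is a wqo. Take an infinite sequence. If infinitely many terms have the same length, use the product order. Otherwise Higman's lemma gives a subsequence $\widehat w_1,\widehat w_2,\dots$ that is increasing under embedding and has unbounded lengths.

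Its downward closure $I$ is an ideal, that is, a nonempty directed downward-closed set. Every ideal of words over a wqo is a finite product of sets of the forms $D^*$ and $D\cup\{\varepsilon\}$, with $D$ a set of letters [16]. So a sufficiently long $\widehat w_i$ has $m+1$ consecutive letters within one starred factor. Doubling these letters gives a word in $I$, which embeds into some $\widehat w_j$ with $j>i$. Discarding the second copies leaves an embedding with $m$ consecutive gaps. ∎

### 4.3 Forward modalities

Let $J=[-k,k-1]$, and take $\sqsubseteq$ with respect to $L_J$. Let $\mu(x)$ record the syntactic classes of $x$ and $x_{\ge0}$, and the profiles of all rows.

Write $x\lhd y$ if there is a picture $Y$ with
$$Y_{<0}=x_{<0},\qquad Y_{\ge0}=y_{\ge0},\qquad y\sqsubseteq Y.$$
This relation is reflexive and compatible with concatenation. It is decidable, since $|Y|\le|x|+|y|$.

**Lemma 3.** *Every infinite sequence of $J$-pictures has terms $x_i\lhd x_j$ with $i<j$.*

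*Proof.* Let $X_0$ be the set of words of length at most one. Let $X_{h+1}$ consist of the products of two words of $X_h$, and the products of any positive number of words of $X_h$ with a common idempotent $\mu$-image. Simon's factorisation forest theorem [14] says that some $X_h$ contains all words. We show by induction that each $X_h$ carries a wqo contained in $\lhd$.

For $X_0$, use equality. For $X_{h+1}$, fix one factorisation of each word. Divide the words into finitely many classes, one for binary products and one for each idempotent, and order the classes separately. For binary products, use the product order.

For an idempotent class, apply Lemma 2 to the sequences of factors, with $m=\omega$. Suppose $x=x_1\cdots x_n$ is below $y=y_1\cdots y_{n'}$. Let $f$ be the resulting embedding and $g$ its number of gaps. Let $Y_i$ witness $x_i\lhd y_{f(i)}$.

First replace each $y_l$ outside the image of $f$ by $(y_l)_{\ge0}$, obtaining $Y^\circ$. If $g=0$, then $Y^\circ=y$. Otherwise put $e=y_1^\omega$. Since $f$ preserves endpoints and $\omega$ divides $g$,
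$$y\equiv e\sqsubseteq(e\,e_{\ge0}\,e)^\omega\equiv(e\,e_{\ge0}\,e)^g\equiv Y^\circ.$$
Now replace each $y_{f(i)}$ by $Y_i$, obtaining $Y$. Then $Y^\circ\sqsubseteq Y$, $Y_{<0}=x_{<0}$ and $Y_{\ge0}=y_{\ge0}$. So $x\lhd y$. ∎

Suppose a finite solution exists. Choose one contained in $[0,H)$ with the integer $H$ least, and subject to that with the fewest events. Let $W_T$ be its picture on rows $T-k,\dots,T+k-1$, reindexed by $J$. Let $s_T$ count the events before time $T$, and let $C$ be the Ramsey bound for $\mu$ and $3\omega$ factors.

**Bounding the rows.** At most $s_{T-1}$ columns of $W_T$ contain events earlier than $T-1$. They divide the rest of $W_T$ into at most $s_{T-1}+1$ factors.

Suppose one of these factors has more than $C$ events in row $T-1$. Take Ramsey factors $y_1,\dots,y_{3\omega}$ in it, each containing such an event. Replace $y_2,y_5,\dots,y_{3\omega-1}$ by their restrictions $y_{\ge0}$. This only deletes events of row $T-1$, and it preserves that row's profile. All affected windows lie within $W_T$, and by (1) they remain in $L$. This contradicts minimality.

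Hence $1+s_T\le(C+2)(1+s_{T-1})$, and
$$|W_T|\le(C+2)^{T+k}. \tag{2}$$

**Bounding the duration.** Fix an accepting run of $\mathcal A$, and let $q_T$ be its state before row $T$. Suppose $T<T'\le H$, $q_T=q_{T'}$ and $W_T\lhd W_{T'}$, with witness $Y$. Then $Y\in L_J$. Use $Y$ to glue the rows before $T$ to the rows from $T'$ on, shifted down by $T'-T$. Every window crossing the join lies within $Y$. This gives a solution with smaller $H$, a contradiction.

Consider the tree of finite sequences $(q_0,W_0),(q_1,W_1),\dots$ that satisfy (2) and contain no such pair $T<T'$. It is effectively finitely branching, and by Lemma 3 it has no infinite branch. By König's lemma it is finite, so exhaustive search computes its height. This bounds $H$, and (2) then bounds the number of events. Finitely many pictures remain to be tested.

For backward modalities, shift the word off the integers and reverse time. On finite words only finite contexts occur, and reversal exchanges the forward and backward conditions. This proves Theorem 2. ∎

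## 5. The decidable cases of Theorem 1

**Lemma 4.** *Let $M$ be a one-clock or zone modality, and let $x=z^\omega$. Then $x\sqsubseteq xyx$ for $G_{M,\kappa}$ in each of the following cases.*

1. *The word $y$ is a concatenation of restrictions of $x$ to disjoint sets of rows, and the set containing row 0, if there is one, contains all sharp offsets.*
2. *The modality is one-clock and has no sharp offsets, and each row of $y$ reads a power, possibly empty, of the same row of $x$.*

*Proof.* Suppose $uxv\in G_{M,\kappa}$, so that $uxxxv\in G_{M,\kappa}$. Every mark in row 0 of $uxyxv$ has a counterpart of the same sign in $uxxxv$. For a mark in $y$, the counterpart is in the middle $x$. We show that $M$ has the same value at a mark and at its counterpart.

*One-clock modalities.* Each row of $x$ has idempotent $\eta$-image. So a mark outside $y$ sees exactly the same sites as its counterpart.

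Row $i$ of the middle $x$ follows a closed walk in some component $C_i$. Row $i$ of $y$ follows that walk zero or more times. For a mark in $y$ and its counterpart, both row-$i$ sites therefore lie in $C_i$. The sites agree in row 0 and at all sharp offsets. Changing the other coordinates one at a time does not change $F_\kappa$.

*Zone modalities.* Let $m$ be the number of quantified variables, and take $\omega\ge m$. Say that a picture *fits* in another if it is obtained from a subsequence of it by shrinking labels. The value of $M$ at a column depends only, and monotonically, on that column and on which pictures of length at most $m$ fit to its left and to its right.

Any $m$ columns of $z$ fit in $x$, in any order and with repetitions. So the sets of fitting pictures are the same for a mark and its counterpart. The only possible difference is that a mark in $y$ has a restriction $a'$ of the counterpart's column $a$. This restriction retains row 0 and all sharp rows. It remains to transfer a witness $(y_1,\dots,y_m)$ from the counterpart to the mark. We may assume that $t$ is not an integer.

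Call $y_i$ *pinned* if $y_i-t$ is constant on $Z$. By convexity, some $(t,y^*)\in Z$ has $y_i^*\ne y_i$ for every unpinned variable. For each $i$ with $y_i-t\in\mathbb Z$, replace $y_i$ by $y_i+\epsilon(y_i^*-y_i)$. Leave the other variables fixed.

For small $\epsilon>0$ the result lies in $Z$. Constraints among $t$ and the first group of variables hold by convexity. Constraints within the second group are unchanged. Mixed constraints have slack, because the differences involved were not integers.

Only pinned variables now remain in the column of $t$, and $a'$ supplies their labels. The displaced variables form new columns immediately to its left and right. These need only labels from $a$, which is a column of $z$. The required left and right pictures therefore fit in $ux$ and $xv$. So $M$ holds at the mark. ∎

Since $x\equiv x^\omega$, the inequality $x\sqsubseteq xyx$ implies $x\sqsubseteq(xyx)^\omega$. By case 1, a modality without negative sharp offsets is forward, one without positive sharp offsets is backward, and one without any is loose. Theorem 2 and Lemma 1 now give all the decidability statements of Theorem 1.

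## 6. The lower bounds of Theorem 1

We show that any sharp offset lets MITL compare unbounded counts in different rows.

We use words whose rows begin with a marker $\mathsf{row}$ and contain one marker $\mathsf{beg}$, followed later by one marker $\mathsf{end}$. MITL makes a marker $p$ recur exactly one unit later by
$$\Box_{(0,1)}\neg p\wedge\Diamond_{(0,1]}p.$$
We require this except in a last row. We also require a finite word to end less than one unit after its last $\mathsf{row}$ marker.

The open interval between $\mathsf{beg}$ and $\mathsf{end}$ is the row's *active part*. It occupies the same fractional positions in every row. Any untimed regular or Büchi condition can be imposed by labelling events with a run of an automaton.

Fix an infinite sequence $\alpha_1<\alpha_2<\cdots$ of active fractional positions. *Tokens* are propositions that occur only in active parts. They are placed *canonically* if, in each row, each kind of token occupies an initial segment of this sequence.

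**Lemma 5.** *Let $j$ be sharp for a bounded one-clock or zone modality $M$ of radius $r$. Let $p,p'$ be tokens, and let a proposition flag some rows, each at least $r$ rows from the ends of the word. Some $\mathrm{MITL}(M)$ formula with fresh auxiliary propositions enforces*
$$\#p\text{ in row }i\ \le\ \#p'\text{ in row }i+j$$
*for every flagged row $i$. Conversely, if these inequalities hold and the tokens are canonical, auxiliary labels and events can be added to satisfy the formula.*

*Proof.* Use separate auxiliary propositions for each residue of $i$ modulo $2r+1$. Windows sharing these propositions are then disjoint, so it suffices to consider $i=0$.

We first construct a *probe*. This is a constraint with finitely many *test* propositions and a designated set of events called *hits*, with two properties.

- **(P1)** If an interval $I$ in the active part of row 0 contains every test, then $I+j$ contains a hit.
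- **(P2)** Given finitely many disjoint open intervals $I_l$ in that active part, the constraint can be satisfied with every test in each $I_l$, and with all active hits of row $j$ inside $\bigcup_l(I_l+j)$.

For a zone modality, use one test $q$ and require $q\to M(p_1,\dots,p_m)$ everywhere. The hits are the $p_i$-events, where $Z$ implies $y_i-t=j$. Property (P1) is immediate. For (P2), put one test in each interval and add a translate of a fixed witness for it.

For a one-clock modality, choose components $C_{-r},\dots,C_r$ and tuples $\tau,\tau'$ in their product that differ only at $j$ and satisfy $F(\tau)\ne F(\tau')$. Choose a base vertex $(\eta(u_i),\emptyset,\eta(v_i))$ in each $C_i$.

Introduce a tuple $P$ of argument propositions. Require its row $i$ to read $u_i$ before the active part, a closed walk at the base vertex inside it, and $v_i$ after it. The hits are the events with nonblank $P$-label.

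For every vertex $\nu$ of $C_j$, introduce another tuple $P^\nu$. It agrees with $P$ in all rows of the window except $j$. In row $j$ it is blank throughout the active part, and fixed words before and after that part make its site there equal to $\nu$. These are all untimed regular conditions. Finally, introduce a test $q_\nu$ and require
$$q_\nu\ \to\ \neg\bigl(M(P)\leftrightarrow M(P^\nu)\bigr).$$

For (P1), suppose $I+j$ has no hit. Then the row-$j$ site of $P$ is one fixed vertex $\nu\in C_j$ throughout $I+j$. At the test $q_\nu$ in $I$, all sites of $P$ and $P^\nu$ agree. This contradicts the requirement.

For (P2), note that for each $\nu$, one of $\tau,\tau'$ changes its $F$-value when coordinate $j$ is replaced by $\nu$. Call that tuple $\tau^\nu$. Inside each $I_l$, choose disjoint small intervals, one for each $\nu$, and put $q_\nu$ at the centre of its interval. In the translate of that interval to row $i$, lay out a closed walk from the base vertex whose site at the centre is $\tau^\nu_i$. All requirements then hold.

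Now take two independent probes, called odd and even. Suppose row 0 has $m$ tokens $p$ and row $j$ has $n$ tokens $p'$. Let $I_l$ be the open interval from the $l$-th $p$ to the next one, or to $\mathsf{end}$ if there is no next one. Define $I'_l$ similarly in row $j$. Impose two further regular conditions:

- each $I_l$ contains all tests of the probe with the parity of $l$;
- each active hit of either probe in row $j$ lies in some $I'_l$ whose index has that probe's parity.

By (P1), there are $m$ hits in increasing time order that lie in intervals $I'_l$ of alternating parity. These intervals are distinct, so $m\le n$. Conversely, if $m\le n$ and the tokens are canonical, apply (P2) to the intervals $(\alpha_l,\alpha_{l+1})$ with $l\le m$, separately for each parity. ∎

These constraints ignore events that carry none of their propositions. Several instances can therefore be imposed together.

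Now encode a counter machine, executing one instruction every $D$ rows. In an instruction row, each counter has input tokens and output tokens. The two sets coincide, differ by a last token, or are both empty, as the instruction requires. These conditions and the control flow are regular. Pad the ends of the word with idle rows.

- With a sharp offset $j>0$, take $D=j$. Lemma 5 makes each output at most the next input. This encodes exactly the runs with incrementing errors.
- With a sharp offset $j<0$, take $D=|j|$. Lemma 5 makes each input at most the previous output. This encodes exactly the lossy runs.
- With sharp offsets $j>0>j'$, take $D=j|j'|$. Chain Lemma 5 through fresh tokens in the intermediate rows, in both directions. Each output now equals the next input, so this encodes exactly the error-free runs.

In every case, each run of the stated kind has a model with canonical tokens. We apply the following known results.

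- Reachability between two control states, with zero initial and final counters, is not primitive recursive for lossy counter machines [17]. Reversing runs gives the same for incrementing machines.
- The existence of a run that visits an accepting state infinitely often is undecidable for lossy machines [18] and for incrementing machines [19].
- Halting is undecidable for error-free two-counter machines. On infinite words, we continue a halting run with idle rows.

These give all remaining entries of the table and complete the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

The *superposition* of $P,Q$ at $t$ is a word over $\{a,b,c\}$. As $\alpha$ increases through $(0,1)$, write $c$ if both $t+\alpha\in P$ and $t+1+\alpha\in Q$. Write $a$ if only the first holds, and $b$ if only the second holds.

For a regular language $R$, define the bounded modality $[R](t;S,P,Q)$ by two conditions: $S\cap(t-1,t+1)=\{t\}$, and the superposition is in $R$.

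To check tolerance, compare $x=z^\omega$ with $y=(x\,d(x)\,x)^\omega$, where $\omega$ is even. For every $d$ used below, each row of $d(x)$ is a power of the same row of $x$.

At a mark inside $x$ or $y$, the modality is false: either $t\notin S$, or the row of $t$ contains another point of $S$. At a mark outside, replacing $x$ by $y$ leaves the condition on $S$ unchanged. It replaces a factor $\psi(x)$ of the superposition by $\psi(y)$, where the morphism $\psi$ superposes $P$ in some row $i$ with $Q$ in row $i+1$.

So it suffices to show that $\psi(x)$ and $\psi(y)$ are syntactically equivalent for $R$. Either both are empty, or they have the same first letter and the same last letter.

### Part (a)

Let $R$ be the set of words with an even number of factors $ab$. In an even power of a nonempty word, the parity of this number depends only on the first and last letters. Both $\psi(x)$ and $\psi(y)$ are even powers, so they are equivalent. Hence $[R]$ is forward, backward and loose.

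Suppose the language of $[R](s,p,q)$ is the oversampled projection of that of a formula $\chi$, whose one-clock and zone modalities have no negative sharp offsets. Take a word with $s$ at time 0 and superposition $(aabb)^n$, with $n$ large and even. It extends to a solution for $\chi$ that lies in rows 0 and 1.

By Lemma 4 and the closure properties in Section 3, the window languages of $\chi$ satisfy the stronger inequality $x\sqsubseteq x\,x_{\ge1}\,x$ for $x=z^\omega$. Choose $J$ to contain all nonblank windows. Cut the $J$-picture between the two $a$'s of every second period.

Apply Ramsey's theorem to the morphism recording the syntactic class of a factor, the class of its restriction to row 1, and its row profiles. This gives three consecutive factors with the same idempotent image. Deleting row 0 from the middle factor yields another solution with the same first and last events.

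The middle factor contributed $(abba)^\ell$ to the superposition, for some even $\ell>0$. It now contributes $b^{2\ell}$, preceded by an $a$. The new superposition has $n-\ell+1$ factors $ab$, an odd number. This is a contradiction.

If $\chi$ has no positive sharp offsets, cut between the two $b$'s and delete row 1 instead. The count is again $n-\ell+1$.

### Part (b)

Let $A=[R_a]$ and $B=[R_b]$, where $R_a$ forbids the factor $ca$ and $R_b$ forbids $cb$. Both modalities are first-order definable.

*Together they are undecidable.* Use the encoding of Section 6 with $D=1$. Let $S$ be the row markers. Let $P$ consist of $\mathsf{beg}$ and a counter's output tokens, and let $Q$ consist of $\mathsf{beg}$ and its input tokens. At a row marker, the superposition starts with $c$. So $A\wedge B$ holds exactly when it lies in $c^+$. This copies the counter without error.

*Each alone is decidable.* Fix $j$. For $B$, let the morphism $\gamma$ split each column into its restrictions to the rows below $j$, to row $j$, and to the rows above $j$, in that order. Put
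$$d(x)=\gamma(x)\,x_{<j}\,x_{>j}\,\gamma(x).$$
MITL modalities tolerate $d$ by case 2 of Lemma 4. We check that $B$ does too.

If $j\notin\{i,i+1\}$, then $\psi(d(x))=\psi(x)^3$, and idempotence suffices. Otherwise $\gamma$ turns each $c$ into $ab$. Then $\psi(d(x))$ contains no $c$, and it starts with $b$ only if $\psi(x)$ does. If $\psi(x)$ contains $cb$, so does $\psi(y)$. If it does not, then by idempotence neither does $\psi(x)^2$, and hence neither does $\psi(y)$. So the two words are equivalent for $R_b$.

The map $\gamma$ commutes with relabelling and row selection, so the window languages tolerate $d$. It also preserves the restrictions to the rows below $j$ and to the rows above $j$. Now repeat Section 4.1, with $\mu$ also recording the class of $\gamma(x)$ and with $5\omega$ Ramsey factors. Replace each group of five by
$$y_1\,\gamma(y_2)\,(y_3)_{<j}(y_3)_{>j}\,\gamma(y_4)\,y_5.$$
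This shortens row $j$ as before, so $\mathrm{MITL}(B)$ is decidable on finite and infinite words.

For $A$, split columns in the opposite order. Each $c$ then becomes $ba$, and the same argument applies. ∎

## 8. What remains open

Theorem 3(b) shows that, among all bounded first-order modalities, MITL has no greatest decidable extension even on infinite words. It also shows that looseness is not necessary for decidability in general. An exact classification of all multi-clock modalities must therefore account for interactions between modalities, and we leave it open.

We have not classified unbounded one-clock modalities with sharp offsets, nor determined the exact complexity of the forward logic. All results concern the pointwise semantics with strictly monotonic time.
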